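# Stability of Market Impact Games with Heterogeneous Traders and Assets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the transaction costs that stop hot-potato trading in a market impact game with any number of traders and assets. Traders may differ in costs and risk aversion, and the impact, covariance and cost matrices need not commute. The threshold is a two-sided matrix inequality that involves neither risk nor the speed at which impact decays. When impact decays as a finite sum of exponentials, the number of reversals between buying and selling stays bounded as trading becomes more frequent if and only if this inequality holds. For every completely monotone decay kernel, the same inequality characterizes a completely monotone response to an anticipated price move. We also settle two questions of Luo and Schied (2019). Their conjecture that the infinite-horizon game has no equilibrium away from the critical cost is false, and the finite-horizon equilibrium under exponential utility is unique among adapted strategies.

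## 1 Introduction

Models of transient price impact offer an explanation for rapid back-and-forth trading among large investors. Schöneborn (2008) observed that two traders who liquidate the same asset may alternate between selling and buying in equilibrium. Schied and Zhang (2019) showed that a quadratic transaction cost removes these oscillations once it reaches a critical level. For $n$ risk-averse traders and unit impact, Luo and Schied (2019) conjectured that this level is $(n-1)/4$, and Deep and Rachev (2026) recently proved the conjecture for convex decay kernels. Cordoni and Lillo (2024) extended the conjecture to several assets, for covariance matrices that commute with the cross-impact matrix.

These analyses rely on splitting the game into scalar problems. The splitting fails when traders pay different fees, when they differ in risk aversion, or when the principal portfolios of risk and of impact do not coincide. In this paper, we determine the threshold without any of these restrictions.

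We measure instability by the number of times an order flow changes sign. Let $\mathbf Q$ be the cross-impact matrix and $\mathbf\Theta$ the block diagonal matrix of the traders' costs. Write $\mathbf I_n$ for the identity matrix and $\mathbf J_n$ for the matrix of ones. We show that the market is stable exactly when
$$-4\mathbf\Theta\preceq(\mathbf J_n-\mathbf I_n)\otimes\mathbf Q\preceq4\mathbf\Theta .$$
If this holds and the kernel is a finite sum of exponentials, the number of reversals is bounded independently of the number $N$ of trading periods. If it fails, that number can grow at least as fast as $\log N$ on any fixed horizon.

With a common scalar cost, the condition returns the conjectured value $(n-1)\lambda_{\max}(\mathbf Q)/4$, now for every covariance matrix. With trader-specific costs $\theta_i$ and a single asset of unit impact, it becomes $\sum_i(1+4\theta_i)^{-1}\le1$. The left inequality is redundant in both cases. With several assets it need not be, and it then governs oscillations just before the close.

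To cover power-law decay, we also study how traders respond to an anticipated price move. For every completely monotone kernel and at every trading frequency, this response is completely monotone if and only if the same inequality holds.

Finally, we consider two problems left open by Luo and Schied (2019). They constructed an infinite-horizon equilibrium at the critical cost, and conjectured that traders with equal inventories have none at any other cost. We show that there is exactly one at every cost. They also asked whether the equilibrium under exponential utility is unique among adapted strategies. We show that it is.

### Related Literature

The closest work is Deep and Rachev (2026), which concerns the signs of the two fundamental strategies of the symmetric scalar game. The single-trader version is due to Alfonsi, Schied and Slynko (2012). When traders are identical and all matrices commute, these results apply portfolio by portfolio. There they give a sharper conclusion than ours, for a larger class of kernels. To our knowledge, no threshold was known outside that case.

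Alfonsi, Klöck and Schied (2016) study cross-impact for one trader. Schied, Strehle and Zhang (2017) and Nutz and Prosperi (2025) compute high-frequency limits of the symmetric scalar game, and Campbell and Nutz (2025) solve its continuous-time counterpart.

Our proofs draw on several established ideas. We locate the characteristic roots of a matrix function through its quadratic forms, as in the theory of overdamped systems (Duffin, 1955). Our lower bound uses positive definite kernels that depend only on $t+t'$ (see Widder, 1941). The change of measure used for exponential utility comes from Schied, Schöneborn and Tehranchi (2010).

Section 2 presents the model, and Section 3 derives the threshold. Section 4 treats general kernels, Section 5 answers the two questions of Luo and Schied, and Section 6 concludes. Appendix A contains three lemmas, and Appendix B contains the remaining proofs.

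## 2 Model

We use the model of Cordoni and Lillo (2024), with costs and risk aversion that may depend on the trader.

**Trading.** There are $n\ge2$ traders, $k$ assets, and dates $0=t_0<\dots<t_N=T$. Trader $i$ sells $x_{i,l}\in\mathbb R^k$ at date $t_l$ and must liquidate an inventory $X_i$, so that $\sum_lx_{i,l}=X_i$. Her position after date $t_l$ is $Y_{i,l}=\sum_{m>l}x_{i,m}$. Aggregate sales are $\bar x_l=\sum_jx_{j,l}$.

**Prices.** The unaffected price $S^0$ is a Brownian motion relative to a filtration $(\mathcal F_t)$. It starts at $S_0$ and has covariance $\mathbf\Sigma\succeq0$ per unit of time. The price just before the trades at date $t_l$ is
$$S^0_{t_l}-\sum_{m<l}G(t_l-t_m)\mathbf Q\bar x_m ,$$
where $\mathbf Q$ is symmetric positive definite and the decay kernel satisfies $G(0)=1$.

**Payoffs.** Trader $i$ has a symmetric cost matrix $\Theta_i\succeq0$ and risk aversion $\gamma_i\ge0$. Her execution cost is
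$$C_i=\sum_lx_{i,l}^T\Big[\Theta_ix_{i,l}+\tfrac12\mathbf Q\bar x_l+\sum_{m<l}G(t_l-t_m)\mathbf Q\bar x_m-S^0_{t_l}\Big].$$
The term $\frac12\mathbf Q\bar x_l$ reflects that simultaneous orders are executed in random order. Except in Section 5.2, strategies are deterministic and trader $i$ minimizes $\mathbb E C_i+\frac{\gamma_i}2\operatorname{Var}C_i$. This equals $V_i-S_0^TX_i$, where
$$V_i=\sum_lx_{i,l}^T\Big[\Theta_ix_{i,l}+\tfrac12\mathbf Q\bar x_l+\sum_{m<l}G(t_l-t_m)\mathbf Q\bar x_m\Big]+\frac{\gamma_i}2\sum_{l<N}(t_{l+1}-t_l)Y_{i,l}^T\mathbf\Sigma Y_{i,l}.\tag{1}$$
An equilibrium is a Nash equilibrium of this game.

### 2.1 Assumptions and Notation

Let $d=nk$, and stack the traders' vectors into $x_l,Y_l,X\in\mathbb R^d$. Define
$$\mathbf A=\mathbf I_n\otimes\mathbf Q,\qquad\mathbf B=\mathbf J_n\otimes\mathbf Q,\qquad\mathbf K=\mathbf B-\mathbf A,$$
$$\mathbf\Theta=\operatorname{diag}(\Theta_1,\dots,\Theta_n),\qquad\mathbf R=\operatorname{diag}(\gamma_1,\dots,\gamma_n)\otimes\mathbf\Sigma,\qquad\mathbf D_\pm=2\mathbf\Theta\pm\tfrac12\mathbf K .$$
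Then $\mathbf A\succ0$ and $\mathbf B,\mathbf R\succeq0$. The matrix $\mathbf K$ is invertible, because $\mathbf J_n-\mathbf I_n$ has eigenvalues $n-1$ and $-1$.

We maintain the following assumption.

**Assumption 1.** *The kernel is completely monotone and nonconstant: $G(t)=\int e^{-\rho t}\mu(d\rho)$ for a probability measure $\mu$ on $[0,\infty)$ that is not concentrated at $0$.*

This covers exponential decay and the power laws $(1+t)^{-q}$. We say that $G$ has *order $p$* if the restriction of $\mu$ to $(0,\infty)$ consists of $p$ atoms. Assumption 1 makes the matrix $(G(|t_l-t_m|))_{l,m}$ positive definite on every grid. Proposition 1 and Theorem 4 use only this last property.

The number of *reversals* of a real sequence is its number of sign changes after zeros are deleted.

## 3 Analysis

### 3.1 Equilibrium

Stacking the gradients of the $V_i$ with respect to $x_{i,l}$ gives the marginal costs
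$$u_l=\big[2\mathbf\Theta+\tfrac12(\mathbf A+\mathbf B)\big]x_l+\sum_{m<l}G(t_l-t_m)\mathbf Bx_m+\sum_{m>l}G(t_m-t_l)\mathbf Ax_m+\sum_{m<l}(t_{m+1}-t_m)\mathbf RY_m .$$

**Proposition 1.** *For every grid and every $X$ there is exactly one equilibrium. It is the unique solution of $u_0=\dots=u_N$ and $\sum_lx_l=X$.*

From now until Section 5.2, the grid is equidistant with step $h$. Put $\delta_j=G(jh)-G((j+1)h)$. A direct subtraction gives
$$(\mathcal Lx)_l:=u_l-u_{l+1}=\mathbf D_-x_l-\mathbf D_+x_{l+1}+e_l,\tag{2}$$
$$e_l=\sum_{m\le l}\delta_{l-m}\mathbf Bx_m-\sum_{m>l}\delta_{m-l-1}\mathbf Ax_m-h\mathbf RY_l .\tag{3}$$
Thus $\mathbf D_-$ and $\mathbf D_+$ link consecutive trades, while $e_l$ collects the effects of decay and risk.

### 3.2 The Threshold

Our stability condition is $\mathbf D_-\succeq0$ and $\mathbf D_+\succeq0$, that is,
$$-4\mathbf\Theta\preceq\mathbf K\preceq4\mathbf\Theta.\tag{S}$$
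No condition can exclude reversals altogether, since a trader without inventory who trades at all must reverse. The relevant question is whether their number grows with the trading frequency.

**Theorem 1.** *Suppose every $\Theta_i$ is positive definite. Fix $T>0$ and let $h=T/N$.*

*(a) Suppose (S) holds and $G$ has order $p$. Then, for every $N$ and $X$, every linear combination of the $nk$ equilibrium order flows has at most $2(p+1)nk-1$ reversals.*

*(b) Suppose (S) fails and $\int\rho^2\mu(d\rho)<\infty$. Then there are a constant $c>0$, a trader and an asset with the following property. For every large $N$, some inventory vector makes this trader's order flow in this asset reverse at least $c\log N$ times.*

*In particular, for kernels of finite order, reversals are bounded over all $N$ and $X$ if and only if (S) holds.*

The covariance matrix and the risk aversions do not appear in (S). They shape the strategies, but they can neither create nor prevent unbounded oscillation.

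**Corollary 1.** *Let $\lambda=\lambda_{\max}(\mathbf Q)$.*

*(a) If $\Theta_i=\Theta$ for all $i$, then (S) is equivalent to $4\Theta\succeq(n-1)\mathbf Q$.*

*(b) If $\Theta_i=\theta_i\mathbf I_k$, then (S) is equivalent to*
$$\sum_{i=1}^n\frac{\lambda}{\lambda+4\theta_i}\le1 .$$

*(c) In general, the right inequality in (S) is equivalent to $\sum_i(\mathbf Q+4\Theta_i)^{-1}\preceq\mathbf Q^{-1}$.*

For $\Theta=\theta\mathbf I_k$, part (a) gives the value $\theta=(n-1)\lambda/4$ proposed by Cordoni and Lillo (2024), with no commutation assumption. For two traders, part (b) reads $16\theta_1\theta_2\ge\lambda^2$.

The proof of Theorem 1(b) also locates the oscillations. They follow the open if the right inequality in (S) fails, and precede the close if the left one fails. The second case can occur on its own.

**Example 1.** Let $n=3$, $k=2$ and $\mathbf Q=\mathbf I_2$. Take unit vectors $w_1,w_2,w_3$ at angles of $120^\circ$, and set
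$$\Theta_i=\tfrac15w_iw_i^T+2(\mathbf I_2-w_iw_i^T).$$
Each trader thus has one portfolio that she trades cheaply. Since $\sum_iw_iw_i^T=\frac32\mathbf I_2$, we have $\sum_i(\mathbf I_2+4\Theta_i)^{-1}=\frac32(\frac59+\frac19)\mathbf I_2=\mathbf I_2$, so the right inequality holds. However, the stacked vector $w=(w_1,w_2,w_3)$ gives $w^T(4\mathbf\Theta+\mathbf K)w=\frac{12}5-3<0$, so the left one fails.

### 3.3 Comparative Statics

**Proposition 2.** *(i) Condition (S) is preserved when a cost matrix increases in the Loewner order, and when a trader leaves the market.*

*(ii) If $\Theta_i=\theta_i\mathbf I_k$ and (S) holds, then the average of the $\theta_i$ is at least $(n-1)\lambda/4$. Equality requires all $\theta_i$ to be equal.*

Entry therefore never stabilizes the market, and the lowest average fee that does so is a uniform one. By Corollary 1(b), fully exempting one trader violates (S) whatever the others pay.

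## 4 General Decay Kernels

The bound in Theorem 1(a) depends on the order of the kernel, so it does not cover power laws. In this section we show that (S) remains the exact threshold for all kernels in a stationary version of the game.

**Assumption 2.** *The matrix $\mathbf\Sigma$ is positive definite, and $\gamma_i>0$ for all $i$.*

The dates are now $lh$ with $l\in\mathbb Z$. A strategy is an absolutely summable sequence of trades that sum to zero and have square-summable positions. Trader $i$ expects prices to rise by $\alpha_i\in\mathbb R^k$ between dates $0$ and $h$. She minimizes $V_i-\alpha_i^TY_{i,0}$, with the sums in (1) taken over $\mathbb Z$.

By Hausdorff's theorem, a sequence $(m_r)_{r\ge0}$ is *completely monotone* exactly when $m_r=\int_{[0,1]}s^rP(ds)$ for a finite positive measure $P$.

**Theorem 2.** *Suppose Assumption 2 holds, and fix any $h>0$. For every $\alpha\in\mathbb R^d$ there is a unique equilibrium. It has the form $x_l=\mathbf M_l\alpha$ with symmetric matrices $\mathbf M_l$. The following are equivalent.*

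*(i) Condition (S) holds.*

*(ii) For every $\alpha$, the sequences $(\alpha^Tx_{1+r})_{r\ge0}$ and $(-\alpha^Tx_{-r})_{r\ge0}$ are completely monotone.*

Under (S) we therefore have
$$\mathbf M_1\succeq\mathbf M_2\succeq\dots\succeq0\succeq\dots\succeq\mathbf M_{-1}\succeq\mathbf M_0 .$$
This is a matrix version of a buy-only or sell-only strategy. If all traders expect the same move, their aggregate exposure to it builds up without interruption before the event and unwinds without interruption afterwards.

## 5 Extensions

### 5.1 Infinite Horizon

We return to liquidation, now on the dates $0,h,2h,\dots$. A strategy is an absolutely summable sequence of trades that sum to $X_i$. We also require square-summable positions, since other strategies have infinite risk.

For one asset, identical traders and $G(t)=e^{-\rho t}$, Luo and Schied (2019, Theorem 2.11) found an equilibrium at $\theta=(n-1)/4$. After their Proposition 2.12, they conjecture that with equal inventories no equilibrium exists for any other $\theta$. The next result disproves this.

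**Theorem 3.** *Suppose Assumption 2 holds. For all $\Theta_i\succeq0$ and all $X$, the infinite-horizon game has exactly one equilibrium.*

**Example 2.** Take $k=1$, $\mathbf Q=1$, $h=1$, $\mathbf\Sigma=\sigma^2$ and $G(t)=a^t$ with $0<a<1$. Let all traders have cost $\theta\neq(n-1)/4$, risk aversion $\gamma>0$ and unit inventory. Define
$$f(z)=\frac{4\theta-n+1}{2z}-\frac{4\theta+n-1}2+(1-a)\Big(\frac n{z-a}+\frac1{az-1}\Big)+\frac{\gamma\sigma^2}{z-1}.$$
The signs of $f$ at $-1$ and near its poles give a root $z_1\in(a,1)$ and a second root $z_2$. The latter lies in $(0,a)$ if $\theta>(n-1)/4$, and in $(-1,0)$ otherwise.

If every trader sells $z^l$ at date $l$, with $|z|<1$, each component of (2) equals $z^{l+1}f(z)-n(1-a)a^{l+1}/(z-a)$. Hence the equilibrium is
$$x_{i,l}=\frac{(z_1-a)z_1^l+(a-z_2)z_2^l}{\dfrac{z_1-a}{1-z_1}+\dfrac{a-z_2}{1-z_2}}.$$
As $\theta\to(n-1)/4$, the root $z_2$ tends to $0$ and we recover the formula of Luo and Schied. The nonexistence statement in their Proposition 2.12 must therefore be read as excluding a single geometric rate of decay. The equilibrium has two.

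### 5.2 Exponential Utility

We now allow any finite grid and any bounded $(\mathcal F_t)$-adapted strategies that liquidate $X_i$. Trader $i$ minimizes $\mathbb E\,e^{\gamma_iC_i}$ if $\gamma_i>0$, and $\mathbb E\,C_i$ if $\gamma_i=0$.

In the symmetric scalar case, Luo and Schied (2019) show that the deterministic equilibrium remains an equilibrium. Their Remark 2.5 leaves open whether there are others.

**Theorem 4.** *Up to null sets, the equilibrium of Proposition 1 is the only equilibrium in adapted strategies.*

Thus the oscillations in Theorem 1(b) cannot be avoided by coordinating on an equilibrium that reacts to prices or to extraneous signals.

## 6 Conclusion

We have shown that one two-sided matrix inequality, involving only transaction costs and immediate cross-impact, separates stable from oscillating markets. It contains the thresholds proposed for symmetric games, and it extends them to traders and assets that cannot be analysed one at a time. We have also shown that the infinite-horizon game has a unique equilibrium at every cost level, and that exponential utility creates no additional equilibria on a finite horizon.

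Two questions remain. We do not know whether the finite-horizon number of reversals is bounded under (S) for kernels of infinite order, for which we prove only the stationary result. Our threshold results also use equidistant dates, and irregular grids would need a different argument.

## Appendix A: Three Useful Lemmas

Write $a=e^{-\rho h}$, so that $\delta_j=\int(1-a)a^j\,d\mu$. For $z\in\mathbb C\setminus[0,\infty)$, define the analytic, complex symmetric matrix function
$$\mathbf H(z)=\frac{\mathbf D_-}z-\mathbf D_++\int(1-a)\Big[\frac{\mathbf B}{z-a}+\frac{\mathbf A}{az-1}\Big]d\mu+\frac{h\mathbf R}{z-1}.\tag{4}$$
Let $\mathbf W(z)=(z-1)\mathbf H(z)$. On the unit circle,
$$\mathbf W(z)=h\mathbf R+(1-z^{-1})\Big[\mathbf D_--z\mathbf D_++\sum_{j\ge0}\delta_j\big(z^{-j}\mathbf B-z^{j+1}\mathbf A\big)\Big].\tag{5}$$
This series has absolutely summable coefficients, and it defines $\mathbf W$ at $z=1$ as well.

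**Lemma 1.** *(a) Suppose (S) holds and $w\in\mathbb C^d$ is nonzero. Then $\operatorname{Im}w^*\mathbf H(z)w<0$ when $\operatorname{Im}z>0$, and $w^*\mathbf H(z)w<0$ when $z<0$. Hence $\mathbf H$ is invertible on $\mathbb C\setminus[0,\infty)$.*

*(b) On the unit circle, the Hermitian part of $\mathbf W(z)$ is at least $h\mathbf R$.*

*(c) If (S) fails, then $\mathbf H(z)$ is singular for some $z<0$.*

**Proof of Lemma 1.** (a) Each of the functions $1/z$, $1/(z-a)$, $1/(az-1)$ and $1/(z-1)$ has negative imaginary part in the upper half-plane and is negative for $z<0$. Their coefficients in (4) are positive semidefinite, and $-\mathbf D_+\preceq0$. The term containing $\mathbf A\succ0$ makes both inequalities strict. The lower half-plane follows by conjugation.

(b) Let $z=e^{i\omega}\ne1$. Both $(z-1)/(z-a)$ and $(z-1)/(az-1)$ have real part $(1+a)(1-\cos\omega)/|z-a|^2$. So the Hermitian part of $\mathbf W(z)$ is
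$$h\mathbf R+(1-\cos\omega)\Big[4\mathbf\Theta+\int\frac{1-a^2}{|z-a|^2}\,d\mu\;(\mathbf A+\mathbf B)\Big]\succeq h\mathbf R .$$
At $z=1$ we have $\mathbf W(1)=h\mathbf R$.

(c) The last display shows that $\mathbf H(-1)=-\mathbf W(-1)/2\prec0$. By dominated convergence, $z\mathbf H(z)\to\mathbf D_-$ as $z\uparrow0$, and $\mathbf H(z)\to-\mathbf D_+$ as $z\to-\infty$. If either $\mathbf D_-$ or $\mathbf D_+$ has a negative eigenvalue, then $\mathbf H(z)$ has a positive eigenvalue for some $z<0$. Its largest eigenvalue must vanish between that point and $-1$. ∎

Let $\tau$ denote the shift, $(\tau f)_l=f_{l+1}$. The next lemma is a discrete form of Rolle's theorem.

**Lemma 2.** *Let $r\ge1$, and let $\pi$ be a nonzero real polynomial of degree at most $r$ whose roots all lie in $[0,\infty)$. If a real sequence $f_0,\dots,f_N$ satisfies $(\pi(\tau)f)_l=0$ for $0\le l\le N-r$, then it has at most $r-1$ reversals.*

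**Proof of Lemma 2.** We may assume $N\ge r$. Up to sign, $\pi$ is a product of exactly $r$ factors $bz-b'$, where $b,b'\ge0$ are not both zero. Each factor maps a sequence $f$ to the sequence $(bf_{l+1}-b'f_l)_l$, which is one term shorter.

Let $\operatorname{alt}(f)$ be the length of the longest subsequence of nonzero terms with alternating signs. We claim that each factor lowers $\operatorname{alt}$ by at most one. If $b=0$ or $b'=0$, the factor deletes an end term and rescales, so this is clear. Otherwise, the new terms have the signs of the first differences of $(b/b')^lf_l$. Between two consecutive members of an alternating subsequence, some difference has the sign of the later member. This proves the claim.

After $r$ factors the sequence is zero, so $\operatorname{alt}(f)\le r$. ∎

The last lemma says that the continuous-time equilibrium condition has no nonzero solution without block trades.

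**Lemma 3.** *Suppose $\int\rho^2d\mu<\infty$, and let $\xi:[0,T]\to\mathbb R^d$ be bounded and measurable. Define*
$$Y(t)=\int_t^T\xi(s)\,ds,\qquad\beta_\rho(t)=\int_0^te^{-\rho(t-s)}\xi(s)\,ds,\qquad\eta_\rho(t)=\int_t^Te^{-\rho(s-t)}\xi(s)\,ds,$$
$$e(t)=\int\big[\mathbf B\beta_\rho(t)-\mathbf A\eta_\rho(t)\big]\rho\,d\mu-\mathbf RY(t).$$
*If $\mathbf K\xi=e$ almost everywhere, then $\xi=0$ almost everywhere.*

**Proof of Lemma 3.** Since $e$ is continuous and $\mathbf K$ is invertible, we may take $\xi$ continuous. Consider the symmetric, positive semidefinite kernel
$$\Phi(t,t')=\int\big[\beta_\rho(t)^T\mathbf B\beta_\rho(t')+\eta_\rho(t)^T\mathbf A\eta_\rho(t')\big]\rho\,d\mu+Y(t)^T\mathbf RY(t').$$
We have $\dot\beta_\rho=\xi-\rho\beta_\rho$, $\dot\eta_\rho=\rho\eta_\rho-\xi$ and $\dot Y=-\xi$. Using $e=\mathbf K\xi$, we obtain
$$\partial_t\Phi(t,t')=\xi(t)^T\mathbf K\xi(t')+\int\big[\eta_\rho(t)^T\mathbf A\eta_\rho(t')-\beta_\rho(t)^T\mathbf B\beta_\rho(t')\big]\rho^2d\mu .$$
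The right side is symmetric in $t$ and $t'$. Hence $\partial_t\Phi=\partial_{t'}\Phi$, and $\Phi(t,t')=\psi(t+t')$ for a function $\psi$ on $[0,2T]$.

Since $\beta_\rho(0)=0$ and $\eta_\rho(T)=Y(T)=0$, we have $\psi(T)=\Phi(0,T)=0$. The Cauchy–Schwarz inequality gives $\psi(\frac{s+s'}2)^2\le\psi(s)\psi(s')$. So $\psi$ vanishes on $[T/2,3T/2]$, then on $[T/4,7T/4]$, and by iteration on $(0,2T)$.

Thus $\Phi(t,t)=0$ for $0<t<T$. As $\mathbf A\succ0$, it follows that $\eta_\rho\equiv0$ for some $\rho>0$. Therefore $\xi=\rho\eta_\rho-\dot\eta_\rho=0$. ∎

## Appendix B: Proofs

**Proof of Proposition 1.** For any $x\ne0$, the symmetry of $\mathbf A$ and $\mathbf B$ gives
$$\sum_lx_l^Tu_l=2\sum_lx_l^T\mathbf\Theta x_l+\frac12\sum_{l,m}G(|t_l-t_m|)\,x_l^T(\mathbf A+\mathbf B)x_m+\sum_{l<N}(t_{l+1}-t_l)Y_l^T\mathbf RY_l>0.\tag{6}$$
The middle term is positive because a Kronecker product of positive definite matrices is positive definite.

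Applying (6) to profiles in which only trader $i$ trades shows that $V_i$ is strictly convex in her own strategy. The equilibria are therefore the solutions of the stated linear system, which is square. A solution with $X=0$ has $\sum_lx_l^Tu_l=0$, so it is zero by (6). Hence the system has exactly one solution for every $X$. ∎

**Proof of Theorem 1(a).** Extend $x$ by zero beyond date $N$. For each of the $p$ values $a<1$ corresponding to the atoms of $\mu$, put
$$b^a_l=\sum_{m\le l}a^{l-m}x_m,\qquad f^a_l=\sum_{m>l}a^{m-l-1}x_m .$$
Then
$$(\tau-a)b^a=\tau x,\qquad(a\tau-1)f^a=-\tau x,\qquad(\tau-1)Y=-\tau x .$$
Moreover, $e_l=\int(1-a)(\mathbf Bb_l^a-\mathbf Af_l^a)\,d\mu-h\mathbf RY_l$, where an atom at $\rho=0$ contributes nothing.

Let $\chi(z)=(z-1)\prod_a(z-a)(az-1)$. Comparing with (4), we get
$$\chi(\tau)\mathcal Lx=\mathbf P(\tau)x,\qquad\mathbf P(z)=z\chi(z)\mathbf H(z).$$
Here $\mathbf P$ is a real matrix polynomial of degree at most $L=2p+2$. Since $(\mathcal Lx)_l=0$ for $0\le l<N$ and $\chi$ has degree $L-1$, we have $(\mathbf P(\tau)x)_l=0$ for $0\le l\le N-L$.

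Now apply the adjugate of $\mathbf P$, which has degree at most $(d-1)L$. With $\pi=\det\mathbf P$, this yields
$$(\pi(\tau)x)_l=0\qquad\text{for }0\le l\le N-dL .$$
By Lemma 1(a), $\pi$ has no root outside $[0,\infty)$. Lemma 2 with $r=dL$ applies to every linear combination of the coordinates of $x$, and gives the bound. ∎

**Proof of Theorem 1(b).** Write $\|Y\|=\max_{-1\le l\le N}|Y_l|$, where $Y_{-1}=X$. All implied constants are independent of $N$ and $X$.

*Step 1: separating the modes.* The sequence $\delta_j$ is nonnegative and nonincreasing, and $\delta_0=O(h)$. Sums of consecutive trades have norm at most $2\|Y\|$. Summation by parts in (3) therefore gives $e_l=O(h\|Y\|)$.

Choose a $\mathbf\Theta$-orthonormal basis $v_1,\dots,v_d$ with $\mathbf Kv_j=4\nu_j\mathbf\Theta v_j$. Every $\nu_j$ is nonzero, and (S) fails exactly when some $|\nu_j|>1$. Put
$$\kappa_j=\frac{1-|\nu_j|}{1+|\nu_j|}\in(-1,1),\qquad q_{j,l}=v_j^T\mathbf\Theta x_l .$$
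Multiplying $(\mathcal Lx)_l=0$ by $v_j^T$ gives
$$(1-\nu_j)q_{j,l}-(1+\nu_j)q_{j,l+1}=O(h\|Y\|).$$
If $\nu_j>0$, we solve this forward from $b_j=q_{j,0}$. If $\nu_j<0$, we solve it backward from $b_j=q_{j,N}$. Both recursions are contractions, so
$$x_l=x_l'+x_l'',\qquad x'_l=\sum_{\nu_j>0}\kappa_j^lb_jv_j+\sum_{\nu_j<0}\kappa_j^{N-l}b_jv_j,\qquad x''_l=O(h\|Y\|).\tag{7}$$

*Step 2: the boundary values control the equilibrium.* We claim that $\|Y\|=O(|b|)$ for all large $N$. If not, there are equilibria with $N\to\infty$, $\|Y\|=1$ and $b\to0$. By (7), $\sum_l|x'_l|\to0$ and $\max_l|x_l|\to0$.

The step functions equal to $x''_l/h$ on $[lh,(l+1)h)$ are uniformly bounded. Along a subsequence, they converge weak-$*$ in $L^\infty[0,T]$ to some $\xi$. Use the notation of Lemma 3 for this $\xi$. The positions converge uniformly to $Y(\cdot)$, so $\max_t|Y(t)|=1$.

The function $-G'(t)=\int\rho e^{-\rho t}d\mu$ is Lipschitz, and $\delta_j/h=-G'(jh)+O(h)$ uniformly in $j$. Hence $e_{\lfloor t/h\rfloor}/h\to e(t)$ boundedly.

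Summing $(\mathcal Lx)_l=0$ over $l<m$ and using $\mathbf D_+-\mathbf D_-=\mathbf K$ gives
$$\mathbf K\sum_{l<m}x_l=\mathbf D_+(x_0-x_m)+\sum_{l<m}e_l .$$
With $m=\lfloor t/h\rfloor$, the limit is $\mathbf K\int_0^t\xi=\int_0^te$ for all $t$. Lemma 3 now forces $\xi=0$, which contradicts $\max_t|Y(t)|=1$.

*Step 3: exciting an alternating mode.* By Step 2, for large $N$ the linear map $X\mapsto b$ of $\mathbb R^d$ is injective, and hence onto. Fix $j$ with $|\nu_j|>1$, so that $\kappa_j<0$. Choose $X$ so that $b$ is the $j$-th unit vector. Then $\|Y\|=O(1)$, and (7) becomes
$$x_l=\kappa_j^lv_j+O(1/N)\quad\text{if }\nu_j>1,\qquad x_l=\kappa_j^{N-l}v_j+O(1/N)\quad\text{if }\nu_j<-1 .$$
In any coordinate in which $v_j$ is nonzero, the order flow thus has at least $\log N/\log(1/|\kappa_j|)-O(1)$ reversals. ∎

**Proof of Corollary 1.** (a) Diagonalizing $\mathbf J_n-\mathbf I_n$ turns (S) into $4\Theta\succeq\pm(n-1)\mathbf Q$ and $4\Theta\succeq\pm\mathbf Q$. All four inequalities follow from $4\Theta\succeq(n-1)\mathbf Q$.

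(c) Let $\mathbf U=\mathbf 1_n\otimes\mathbf I_k$. The right inequality says that $\operatorname{diag}(\mathbf Q+4\Theta_i)\succeq\mathbf U\mathbf Q\mathbf U^T$. Take the two Schur complements of the block matrix with diagonal blocks $\operatorname{diag}(\mathbf Q+4\Theta_i)$ and $\mathbf Q^{-1}$, and off-diagonal block $\mathbf U$. They show that this is equivalent to the stated inequality.

(b) Diagonalizing $\mathbf Q$ turns (S) into $4\operatorname{diag}(\theta_i)\succeq\pm\lambda'(\mathbf J_n-\mathbf I_n)$ for every eigenvalue $\lambda'$ of $\mathbf Q$. The matrix $\mathbf J_n-\mathbf I_n$ has nonnegative entries. Replacing a vector by its entrywise absolute value therefore shows that the plus sign implies the minus sign. So (S) is equivalent to its right inequality, and (c) gives the formula. ∎

**Proof of Proposition 2.** (i) Raising a cost adds a positive semidefinite matrix to $\mathbf D_\pm$. Removing a trader replaces $\mathbf D_\pm$ by principal submatrices.

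(ii) Let $\bar\theta$ be the average cost. Corollary 1(b) and Jensen's inequality give $n\lambda/(\lambda+4\bar\theta)\le1$. Jensen's inequality is strict unless the costs are equal. ∎

**First-order conditions on infinite grids.** Theorems 2 and 3 share the following observations.

The function $V_i$ is convex in trader $i$'s own strategy, by (6) and truncation. Its derivative with respect to $Y_{i,l}$ is the $i$-th block of $-(\mathcal Lx)_l$, with $\mathcal L$ defined by the right side of (2).

Along an admissible change $\zeta$ of her positions, the directional derivative is $-\sum_l\zeta_l^T(\mathcal Lx)_{i,l}$. This follows by summation by parts. The boundary terms vanish because $\zeta_l\to0$ and the marginal costs other than the risk term are bounded. The first-order conditions are therefore necessary and sufficient for equilibrium.

For $Y\in\ell^2(\mathbb Z)$ and $x_l=Y_{l-1}-Y_l$, equation (5) shows that $-\mathcal Lx=\mathcal WY$. Here $\mathcal W$ is the convolution operator that multiplies $\sum_lY_lz^{-l}$ by $\mathbf W(z)$. Under Assumption 2 we have $\mathbf R\succ0$. By Lemma 1(b) and Parseval's identity, $\mathcal W$ is bounded and coercive on $\ell^2(\mathbb Z)$.

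**Proof of Theorem 2.** The equilibrium condition is $(\mathcal WY)_l=\alpha\,\mathbb 1_{\{l=0\}}$, which has a unique solution in $\ell^2$. By Wiener's lemma, $\mathbf W^{-1}$ has absolutely summable Fourier coefficients. The solution is therefore in $\ell^1$ and is admissible.

The trades are $x_l=\mathbf M_l\alpha$, where
$$\sum_{l\in\mathbb Z}\mathbf M_lz^{1-l}=(1-z)\mathbf W(z)^{-1}=-\mathbf H(z)^{-1}\qquad(|z|=1,\ z\ne1).\tag{8}$$
The $\mathbf M_l$ are symmetric because $\mathbf H$ is. Fix a real $\alpha\ne0$ and write $m_l=\alpha^T\mathbf M_l\alpha$.

*(i) implies (ii).* First let $G$ have finite order. Then $\phi(z)=-\alpha^T\mathbf H(z)^{-1}\alpha$ is a real rational function. With $w=\mathbf H(z)^{-1}\alpha$, we have $\phi(z)=-\overline{w^*\mathbf H(z)w}$. By Lemma 1(a), $\phi$ has negative imaginary part in the upper half-plane, and is finite and positive on $(-\infty,0)$.

The partial fraction expansion of a real rational function with negative imaginary part in the upper half-plane is
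$$\phi(z)=c-c'z+\sum_j\frac{c_j}{z-s_j},\qquad c,s_j\in\mathbb R,\quad c'\ge0,\quad c_j>0 .$$
Finiteness and positivity on $(-\infty,0)$ force $s_j>0$ and $\phi(0)\ge0$. By (8), $\phi$ is bounded on the unit circle, so $s_j\ne1$. Expanding on the circle, we find for $r\ge0$ that
$$m_{1+r}=\phi(0)\mathbb 1_{\{r=0\}}+\sum_{s_j<1}\frac{c_j}{s_j}\,s_j^{\,r},\qquad-m_{-r}=c'\,\mathbb 1_{\{r=0\}}+\sum_{s_j>1}\frac{c_j}{s_j^2}\,s_j^{-r}.$$
Both sequences are completely monotone.

For a general $G$, approximate $\mu$ weakly by finitely supported probability measures with the same mass at $0$. Each $\delta_j$ converges, and $\sum_j\delta_j=1-\mu(\{0\})$ is unchanged. Hence $(\delta_j)$ converges in $\ell^1$, and $\mathbf W$ converges uniformly on the circle. The inverses are uniformly bounded by Lemma 1(b), so each $\mathbf M_l$ converges. Complete monotonicity is preserved under pointwise limits, which proves (ii).

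*(ii) implies (i).* Let $P$ and $P'$ be the measures that represent the two sequences. On the circle, away from $z=1$,
$$\sum_lm_lz^{1-l}=\int\frac z{z-s}\,P(ds)-\int\frac z{1-sz}\,P'(ds).$$
The right side is analytic on $\mathbb C\setminus[0,\infty)$. By polarization in $\alpha$, the left side of (8) extends to an analytic matrix function $\mathbf F$ on this connected set.

We have $\mathbf H\mathbf F=-\mathbf I$ on an arc, and therefore on the whole set. So $\mathbf H$ is invertible on the negative axis, and Lemma 1(c) gives (S). ∎

**Proof of Theorem 3.** Extend $x$ and $Y$ by zero to negative dates. Then $x_l=Y_{l-1}-Y_l+X\mathbb 1_{\{l=0\}}$, and the first-order conditions become
$$(\mathcal W_+Y)_l=\big(\mathbf D_-\mathbb 1_{\{l=0\}}+\delta_l\mathbf B\big)X\qquad(l\ge0),$$
where $\mathcal W_+$ is the compression of $\mathcal W$ to the nonnegative dates. This compression is bounded and coercive, and hence invertible on $\ell^2$. Thus there is at most one equilibrium.

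A block Toeplitz operator on the half-line with absolutely summable coefficients is invertible on $\ell^1$ whenever it is invertible on $\ell^2$ (Gohberg and Krein, 1958). The right side above is in $\ell^1$, so the solution $Y$ is too. The corresponding trades are absolutely summable and sum to $X$, so they form an equilibrium. ∎

**Proof of Theorem 4.** Fix a trader $i$ with $\gamma_i>0$. For any profile of adapted strategies, evaluate $V_i$ path by path and put
$$Z_m=Y_{i,m}^T(S^0_{t_{m+1}}-S^0_{t_m})+\frac{\gamma_i}2(t_{m+1}-t_m)Y_{i,m}^T\mathbf\Sigma Y_{i,m}.$$
The position $Y_{i,m}=X_i-\sum_{l\le m}x_{i,l}$ is bounded and $\mathcal F_{t_m}$-measurable. Hence
$$C_i+S_0^TX_i=V_i-\sum_{m<N}Z_m,\qquad\mathbb E\big[e^{-\gamma_iZ_m}\mid\mathcal F_{t_m}\big]=1.\tag{9}$$
For a trader with $\gamma_i=0$, the arguments below apply with $\mathbb E[Z_m\mid\mathcal F_{t_m}]=0$ and $\mathbb E\,V_i$ in place of the exponential expressions.

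*Existence.* Suppose the other traders follow the deterministic equilibrium, and let $V_i^*$ be its value for trader $i$. Any adapted strategy has $V_i\ge V_i^*$ on every path. By (9), $\mathbb E\,e^{\gamma_i(C_i+S_0^TX_i)}\ge e^{\gamma_iV_i^*}$, and her deterministic strategy attains this bound.

*Uniqueness.* Let $x$ be an equilibrium in adapted strategies. We show by backward induction on $l$ that the whole profile is $\mathcal F_{t_l}$-measurable. This is clear for $l=N$.

Suppose it holds for some $l$. For every $\mathcal F_{t_l}$-measurable profile, (9) gives
$$\mathbb E\,e^{\gamma_i(C_i+S_0^TX_i)}=\mathbb E\big[\Lambda e^{\gamma_iV_i}\big],\qquad\Lambda=\exp\Big(-\gamma_i\sum_{m<l}Z_m\Big)>0 .$$
Take $l\le m<N$, an event $E\in\mathcal F_{t_l}$ and a vector $w\in\mathbb R^k$. Trader $i$ may postpone the sale $\varepsilon\mathbb 1_Ew$ from date $t_m$ to date $t_{m+1}$. This deviation keeps the profile $\mathcal F_{t_l}$-measurable and leaves $\Lambda$ unchanged.

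Strategies are bounded and $\Lambda$ is integrable, so we may differentiate at $\varepsilon=0$. We obtain
$$\mathbb E\big[\mathbb 1_E\,\Lambda e^{\gamma_iV_i}\,w^T(u_{i,m+1}-u_{i,m})\big]=0 .$$
The factors multiplying $\mathbb 1_E$ are $\mathcal F_{t_l}$-measurable, and $E$, $w$ and $i$ are arbitrary. Therefore $u_l=\dots=u_N$ almost surely.

Together with the liquidation constraint, these equations form a square linear system for $(x_l,\dots,x_N)$, given $(x_0,\dots,x_{l-1})$. A solution of the homogeneous system vanishes before date $t_l$ and satisfies $\sum_mx_m^Tu_m=0$, so it is zero by (6). Thus $(x_l,\dots,x_N)$ is almost surely an affine function of the earlier trades.

If $l\ge1$, the profile is $\mathcal F_{t_{l-1}}$-measurable, which completes the induction step. At $l=0$, the system is that of Proposition 1, so $x$ is the deterministic equilibrium. ∎
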